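# Finding small separators in logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that an $s-t$ vertex separator of size at most $k$ in an undirected graph can be found by a deterministic algorithm with $O(\log n)+k^{O(1)}$ bits of workspace, where the constant in front of $\log n$ does not depend on $k$. The same bound holds for testing $k$-vertex-connectivity and for VERTEX MULTIWAY CUT. Thus these problems belong to parameterized logarithmic space (para-L), and they can be solved in logarithmic space when $k$ is at most a small power of $\log n$. The algorithm shrinks the graph in many small steps, none of whose results is ever stored, and then recovers a separator from the history of these steps.

## 1 Introduction

Reingold [14] proved that $s-t$ connectivity in undirected graphs can be decided in logarithmic space. The natural next question is whether $s$ and $t$ remain connected after the removal of any $k$ vertices. Trying every set of $k$ vertices takes space $O(k\log n)$ and time $n^{O(k)}$, while the Ford–Fulkerson algorithm is fast but stores a flow. A parameterized problem is in *para-L* if it can be solved in space $f(k)+O(\log n)$ for a computable function $f$ [4, 7, 10]. Such an algorithm automatically runs in FPT time, although it does not have enough memory to write down a solution.

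VERTEX COVER [4] and first-order model checking on graphs of bounded degree [10] are classical members of para-L. Biswas et al. [3] added several deletion problems, parameterized by vertex cover number. For separators parameterized by their size, the known bounds are weaker. Bannach, Skambath, and Tantau [1] compute a flow of value $k$ by $k$ nested rounds of directed reachability, which gives membership in the class para-NL$^\uparrow$. Parallel algorithms for bipartite matching [9] give polylogarithmic space for every $k$. To our knowledge, it has been open whether small vertex separators can be found in para-L. We prove that they can, with a polynomial function $f$.

The main difficulty is that the cost of nested connectivity computations adds up. We can afford $\log n/\log\log n$ reduction steps only if each adds $O(\log\log n)$ bits to the recursion stack. Such a step cannot even read the neighborhood of a vertex of large degree, and vertices of large degree may well belong to the separator. We therefore let a step examine a large piece of the graph, provided that it does so in a sufficiently *old* version of the graph, which is cheaper to access. The reduction rules remain correct when they use outdated information. The bulk of the proof shows that the delays do not slow the process down.

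### 1.1 Results

In TERMINAL SEPARATION, we are given an undirected graph, an integer $k$, and at most $k$ terminals, each having a color from $\{1,\dots,k\}$. The task is to remove at most $k$ nonterminal vertices so that no two terminals of different colors are connected.

**Theorem 1.1.** *There is a deterministic algorithm that, in space $O(\log n)+k^{O(1)}$, outputs a solution of* TERMINAL SEPARATION *or reports that none exists.*

As usual, the input is read-only and the output is write-only. The theorem has the following consequences (Section 5).

- Finding an $s-t$ separator of size at most $k$, and deciding whether there are $k$ internally disjoint $s-t$ paths, are in para-L.
- Testing $k$-vertex-connectivity is in para-L.
- VERTEX MULTIWAY CUT is in para-L parameterized by the solution size, for any number of terminals. VERTEX MULTICUT is in para-L parameterized by the solution size and the number of pairs.
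- There is an $\varepsilon>0$ such that all these problems can be solved in logarithmic space when the parameter is at most $(\log n)^\varepsilon$.

The proof uses several known ideas. Simulating a contraction process by walks that can be retraced appears in Trifonov's connectivity algorithm [15]; retraceable exploration sequences are due to Koucký [11]. Running computations of different lengths concurrently goes back to the parallel spanning tree algorithm of Chong, Han, and Lam [6]. We declare random parts of the graph undeletable, as in the randomized contractions of Chitnis et al. [5]. As in the treewidth reduction of Marx, O'Sullivan, and Razgon [12], connectivity among the remaining vertices is preserved by keeping their torso. One part of the analysis adapts the clustering argument of Baswana and Sen [2].

## 2 The reduction process

### 2.1 Conventions and tools

We may assume that there is at least one terminal and no isolated vertex. Let $G$ be the graph obtained by subdividing every edge twice, and let $N=|V(G)|+|E(G)|$. Only original vertices may be removed. Let $g$ be the largest power of two not exceeding $(\log N)^{1/10^5}$, and let

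$$D=g^{10},\qquad \Delta=D^{20},\qquad W=D^{400}.$$

Thus $\log W=\Theta(\log\log N)$ and $W^8\le(\log N)^{1/3}$. If $k>g^{1/10}$, then $k\log N=k^{O(1)}$ and we can use brute force. Hence we assume that $k\le g^{1/10}$ and that $N$ exceeds a large absolute constant.

**Theorem 2.1** (Reingold [14]). *Undirected connectivity is decidable in logarithmic space. Moreover, given $\theta$, one can compute in space $O(\log\theta)$ a word over $\{\alpha,\alpha^{-1},\beta\}$ with the following property. If $\alpha$ is a permutation, $\beta$ is an involution, and the orbit of a point $x$ under them has size at most $\theta$, then applying the word to $x$ letter by letter visits the whole orbit.*

The second statement is the universal traversal sequence for consistently labeled 3-regular graphs.

**Theorem 2.2** (Naor and Naor [13]). *For every constant $c_0$, there is a family of functions $[N]\to\{0,1\}^{\log W}$, with seeds of length $O(\log W+\log\log N)$, such that the values at any $c_0$ points are jointly $W^{-c_0}$-close to uniform. The functions can be evaluated in space $O(\log N)$.*

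We use these *hash functions* with $c_0=10^5$. Every step of the process has its own seed.

### 2.2 Nodes and cores

We define multigraphs $G_0=G,G_1,G_2,\dots$, whose edges are edges of $G$ and keep their numbers. A vertex of $G_t$ is either a *node* or a *safe block*. The nodes are disjoint sets of vertices of $G$. Initially, every original vertex is a node and every subdivision vertex is a safe block.

A vertex of $G$ is *safe* once it has been in a safe block. A *cell* is a component of the subgraph of $G$ induced by the safe vertices.

An edge of $G_t$ is *open* if it joins a node to a safe block, and *inner* if both ends are safe blocks; there are no other edges. A *core* is a component of the graph formed by the safe blocks and the inner edges. The *volume* of a node or core is the number of edges having an end in it. Two distinct nodes are *linked* if they are adjacent to a common core.

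Inner edges are ordered by the time they became inner, later edges being *heavier*, with ties broken by number. The *key* of a core is its heaviest inner edge, and we compare cores by their keys. The *name* of a node is its smallest vertex that is an end of one of its edges. A nonterminal node is *free* if it and all its cores have volume at most $\Delta$.

**Definition 2.3.** Let $a,b,c$ be open edges of $G_\tau$, not necessarily distinct. A *$\theta$-witness* for $(a,b,c)$ is a core of some $G_{\tau'}$, $\tau'\le\tau$, that is adjacent to the nodes of $a$, $b$, and $c$ in $G_{\tau'}$, where this core and the node of $a$ have volume at most $\theta$ in $G_{\tau'}$.

- A core $K$ of $G_\tau$ is *$\theta$-redundant* if it has volume at most $\theta$ and has an open edge $a$ such that, for all its open edges $b,c$, the triple $(a,b,c)$ has a $\theta$-witness heavier than $K$.
- A node $X$ of $G_\tau$ is *$\theta$-redundant* if it and its cores have volume at most $\theta$, and the following holds for the set $E_X$ of open edges of these cores not incident with $X$: there is an $a\in E_X$ such that $(a,b,c)$ has a $\theta$-witness for all $b,c\in E_X$.

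Step $t$ transforms $G_{t-1}$ into $G_t$. For $\tau<t$, let $\theta(\tau,t)=W^{7+t-\tau}$. There are five kinds of steps.

**(H)** Every nonterminal node whose name has a hash value starting with $\lceil\log 4k\rceil$ zeros becomes a safe block. We say that its cores *grow*; they become parts of one core.

**(C)** Every core $K$ of every $G_\tau$, $\tau<t$, with volume at most $\theta(\tau,t)$ gives the following instructions. Leaving the key of $K$ alone, contract the edges of the minimum spanning tree of $K$ and delete its other inner edges. Among the open edges joining $K$ to the same node, delete all but the one with the smallest number. The instructions apply to edges that are still present, and the last one only to edges that are still open.

**(D)** A core is deleted, with all its edges, if it has volume at most $g+1$ and, for some $\tau<t$, it was $\theta(\tau,t)$-redundant in $G_\tau$ and has not grown since.

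**(E)** A nonterminal node is deleted if it has volume 1, or if it is free and was a $\theta(\tau,t)$-redundant node of $G_\tau$ for some $\tau<t$.

**(M)** Let $\Phi$ be the graph of links between free nodes; its degrees are less than $\Delta^2$. Order its edges lexicographically by the names of their ends. Put an edge into $F$ if, in the subgraph of smaller edges, the component of one of its ends has fewer than $W$ nodes and does not contain the other end. Then $F$ is a subgraph of the minimum spanning forest.

An edge of $F$ is *central* if both of its sides in $F$ have at least $W$ nodes. Remove from $F$ every node that has at least three central edges or whose name has hash value zero. Every remaining component with between $2$ and $W^6$ nodes is merged into a single node, called a *unit*. The merged nodes are its *children*.

A *round* consists of the steps (H), (C), (D), (E). A *phase* consists of 8000 rounds followed by a step (M). The process runs for $2\lceil\log N/\log D\rceil$ phases, omitting the very last step (M). The number $r$ of steps is $O(\log N/\log W)$.

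Every node is a single vertex or a unit. Units have volume at most $W^7$, and when a unit is created, all its cores have volume at most $\Delta$.

### 2.3 Basic properties

In the proofs, we imagine that the nodes affected by a step (H) or (E) are treated one at a time.

**Lemma 2.4.** *The following hold for every choice of seeds.*

1. *Every core lies in one cell. The vertices of a node $X$ are connected in $G$ through $X$ and safe vertices.*
2. *Linked nodes remain linked until they are merged with each other, or one of them becomes safe or is deleted. Every node has an edge.*
3. *When a node is deleted, the nodes linked to it are pairwise linked.*
4. *Two nodes are linked if and only if $G$ has a path between them whose internal vertices lie in no node.*
5. *A cell contains at most one core, and this core is adjacent to every node that is adjacent to the cell in $G$. The core exists immediately after the cell gains vertices, and whenever more than $g$ nodes are adjacent to the cell.*

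*Proof.* Edges that become inner later are heavier. Therefore, all instructions in (C) agree with the minimum spanning forest of the edges that ever become inner, and (C) neither contracts a cycle nor disconnects a core. The current key is never removed by (C), as it was the key at every time when it was inner.

Two open edges between the same node and core remain parallel, and the other steps treat them alike. By induction, the smallest number of an edge between a given node and a given core never increases, and (C) does not delete this edge. Thus (C) preserves adjacency between nodes and cores. Statement 1 now follows by induction.

For two nodes, possibly equal, consider the heaviest core adjacent to both. By induction, its key has never decreased, so no heavier witness for them exists and (D) does not delete it. This proves 2.

Statement 3 is clear for a node of volume 1. If $X$ is redundant in $G_\tau$, then by 2 the nodes linked to $X$ are pairwise linked at time $\tau$. This property persists: $X$ gains links only when a node linked to it becomes safe, and then all nodes linked to $X$ are adjacent to the resulting core.

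Statement 4 holds initially. It is preserved by (H) and (M) by construction, by (C) and (D) because of 2, and by (E) because of 3.

For 5, suppose that a node becomes safe. It joins the cells adjacent to it, and by induction their cores are among its cores. Every node adjacent to the new cell was linked to it by 4, and hence is adjacent to the new core. Until the cell grows again, this core can be lost only in a step (D), when it has at most $g$ nodes. □

After a step (M), call a node *leftover* if it was free or has just been created, and it does not consist of an entire component of $\Phi$.

**Lemma 2.5.** *If $\Phi$ has $n'$ nonisolated nodes, then for a uniform seed the expected number of leftover nodes is at most $5\Delta^2n'/W$.*

*Proof.* A tree of $F$ with fewer than $W$ nodes spans a component of $\Phi$, since otherwise the smallest edge leaving it would be in $F$. The central edges of a tree form a subtree, whose leaves cut off disjoint sets of at least $W$ nodes. Hence at most $n'/W$ nodes have three or more central edges, and the expected number of nonisolated nodes removed is at most $3n'/W$. It follows that in expectation at most $(3\Delta^2+1)n'/W$ of the remaining components are not components of $\Phi$.

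It remains to count the nodes in components with more than $W^6$ nodes. The central edges split a tree with at least $2W$ nodes into parts. Each part consists of a root and fewer than $\Delta^2$ subtrees with fewer than $W$ nodes, and central edges join roots. If a node lies in an oversized component, then a path of $W^4$ unremoved roots starts at the root of its part. There are at most two candidates for this path, and they do not depend on the seed. By Chebyshev's inequality, each has no zero hash value with probability $O(W^{-3})$. □

### 2.4 Space bound

**Lemma 2.6.** *The seeds have $O(\log N)$ bits in total. Given the seeds, the graphs $G_t$ and the vertex sets of their nodes can be computed in space $O(\log N)$.*

*Proof.* The first statement holds since $r\log W=O(\log N)$.

The half-edges at every vertex of $G_t$ will have a cyclic order. The machine has a single *pointer* to a half-edge, a stack, and $O(\log N)$ bits of scratch space that is never in use during a recursive call. The *operations of level $t$* are the following:

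- move the pointer to the next or previous half-edge at the same vertex of $G_t$, or to the other half of the edge;
- tell whether the edge is present in $G_t$, and whether the vertex is a safe block, a single-vertex node, a unit created in step $t$, or an older unit.

We show that they need stack space $\sigma(t)=O(t\log W)$.

First we explain how to inspect the graph locally, for a bound $\theta\ge W^7$. An *address* is an $O(\log\theta)$-bit description of a sequence of $\theta^{O(1)}$ moves. Every move is a permutation whose inverse is also a move. Thus we can go to an address, ask a question, and return, adding $O(\log\theta)$ bits to the stack. The numbers of the edges or vertices at two addresses can be compared bit by bit, as $\log\log N=O(\log\theta)$. The time at which an edge became inner, or a unit was created, is found by asking at all earlier levels.

The half-edges of a node are listed by following its cyclic order. To list those of a core, apply Theorem 2.1 with the bound $2\theta$, where $\alpha$ is the cyclic order and $\beta$ crosses inner edges and fixes the other half-edges. We can test whether the volume is at most $\theta$ by counting the distinct edges visited and checking that the visited set is closed under the moves. Whether two open edges have the same node is decided by comparing their ends in $G$ or, for a unit, by listing its edges.

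Consequently, the instruction that a core of $G_\tau$ gives about an edge, and $\theta$-redundancy in $G_\tau$, are logarithmic-space properties of $\theta^{O(1)}$ addressed half-edges. They can be evaluated using only levels at most $\tau$ and $O(\log\theta)$ additional bits. The remaining conditions of steps (H)–(E) are tested separately, using levels at most $t-1$ and $O(\log W)$ bits.

The same bound holds for (M). Components of size $W^{O(1)}$ in $\Phi$, in $F$, and in their subgraphs are explored by applying Theorem 2.1 to the pairs consisting of a node and one of its neighbors. Such a pair is represented by the pointer at the smallest half-edge of the node and an index of $O(\log W)$ bits; the offset of the starting half-edge is kept on the stack. These explorations are nested only a constant number of times. We order the half-edges of a new unit by number.

In the other steps, the successor of a half-edge is found as follows. Move to its successor in $G_{t-1}$. As long as the current edge disappears in step $t$, cross it if it is contracted, and then move to the successor again. As the contracted edges form a forest, this gives a cyclic order at every vertex. The walk may be long, but it needs no counter. Predecessors are found symmetrically.

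We obtain
$$\sigma(t)\le\max_{\tau<t}\bigl(\sigma(\tau)+O((t-\tau)\log W)\bigr),$$
and hence $\sigma(r)=O(\log N)$. Finally, the node containing a given vertex is tracked from step to step by choosing one of its surviving half-edges each time. □

## 3 The size of the reduced graph

From now on, we fix an inclusionwise minimal solution $S$ of size at most $k$. A node is *broken* if it intersects $S$. The goal of this section is the following statement.

**Theorem 3.1.** *There is a choice of seeds such that no vertex of $S$ becomes safe, and at most $W$ nodes of $G_r$ are linked to another node.*

We choose the seed of every step (H) uniformly among those that make no broken node safe. The other seeds are uniform.

**Lemma 3.2.** *Let $g$ disjoint sets of at most four nodes each be fixed before a step* (H)*. With probability at least $1-1/W$, one of these sets becomes entirely safe.*

*Proof.* Consider a uniform seed first, and discard the at most $k$ sets containing terminals. Each remaining node becomes safe with probability at least about $1/(8k)$, so the expected number of entirely safe sets is at least $\sqrt g$. The central moment of order $24000$ involves fewer than $c_0$ hash values at a time. It shows that no set becomes safe with probability $O(g^{-6000})\le1/(2W)$. The event on which we condition has probability at least $1/2$. □

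### 3.1 Covers and shields

The following notions are used only in the analysis. A *clique* is a set of pairwise linked nodes. We let cliques follow the process: deleted members are dropped, merged members are replaced by their units, and if a member becomes safe, then the clique is replaced by the set of nodes of the resulting core. This set contains all remaining members.

A *cover* is a family of cliques whose union contains the terminals and at least one of any two linked nodes. A cover remains a cover. Indeed, if a core grows, then either its nodes form a clique of the cover, or they were all linked to an uncovered node that became safe; and every new unit has a covered child. Hence the minimum size of a cover, the *cover number*, never increases.

A *shield* is an arbitrary family of cliques; we denote its union by $P$. A node is *ordinary* if it is outside $P$ and linked to a node outside $P$. A core and its edges are *exposed* if the core is adjacent to an ordinary node.

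A node that is not ordinary never becomes ordinary or part of an ordinary unit. An unexposed edge never becomes exposed either, since after an unexposed core grows, all its nodes are in $P$.

*Trimming at $M$* adds to the shield the node set of every exposed core of volume more than $M$, and every ordinary node of volume more than $M$ as a singleton. If there are $m$ exposed edges, then any number of later trimmings at $M$ add at most $2m/M$ cliques in total: each edge is counted at most once at a core and once at a node.

### 3.2 Reducing the number of exposed edges

The next lemma is the main step. It shows that, outside a slightly larger shield, the graph quickly becomes almost as small as its cover number.

**Lemma 3.3.** *Let $j\ge0$ and $M=W^{2^j}$. Consider an interval consisting of $8000\cdot2^j$ rounds and $\nu$ steps* (M)*. Suppose that at its start the cover number is $\mu$, and we have a shield with $\pi$ cliques and $m$ exposed edges. Then at its end there is a shield with $\pi'$ cliques and $m'$ exposed edges, where*
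$$\mathbb E\pi'\le\pi+4(\mu+m)/M,\qquad \mathbb Em'\le D^9(\mu+\pi+m/M)+\nu\Delta^7\mu .$$

*Proof.* Divide the interval into eight *periods* of $y=1000\cdot2^j$ rounds, ending at times $t_1,\dots,t_8$. We trim at $M$ at the start and after every step, so ordinary nodes and exposed cores always have volume at most $M$. Note that $\theta(\tau,t)\ge M$ as soon as $t\ge\tau+2^j$. Thus a period is long enough for steps (C), (D), and (E), one after the other, to act on the graph present at its start.

A clique containing a free node has at most $\Delta^2$ nodes, and every merging node is a covered free node or linked to one. Hence a step (M) merges at most $\Delta^4\mu$ nodes. An edge is *spoiled* if, at some step (M) of the interval, it belongs to a core of a merging node. There are at most $\nu\Delta^6\mu$ spoiled edges.

*Period 1: items.* Follow a minimum cover. At time $t_1$, add to it as singletons the uncovered nodes that have an exposed core and are linked to at least $g$ nodes. Such a node had these properties throughout the period, and no node linked to it became safe. By Lemma 3.2, their expected number is at most $mW^{-y}$. The size $\mu_1$ of the new cover therefore satisfies $\mathbb E\mu_1\le\mu+m/M$.

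The nodes of $G_{t_1}$ are called *old*, and "covered" will always refer to time $t_1$. Later, an old node is *live*, *safe*, or *void* (deleted or merged). An uncovered old node with an exposed core is a *star*. We define two kinds of *items*:

- for every exposed core of $G_{t_1}$, the set of its covered nodes, *labeled* by the core, which counts as a safe label;
- for every star, the set of fewer than $g$ nodes linked to it, labeled by the star.

Void members, and items with void labels, are ignored.

A *class* is a set of covered old nodes, any two of which are joined by a path with safe internal vertices. The safe members of a class lie in one cell, which is adjacent to all its live members. The cover gives a partition of the covered nodes into at most $\mu_1$ classes.

*Period 2: clustering.* Initially all items are *active*. We maintain disjoint classes that contain all members of active items. A *connector* is a triple $(u,\lambda,v)$, where $u$ and $v$ are members of an active item with label $\lambda$ and lie in different classes. It starts at $u$ and leads to the class of $v$.

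Before each step (H), sample every class independently with probability $1/D$. Sampled classes are kept. For an unsampled class $C$, choose a maximal family of connectors that start in $C$, lead to distinct classes, and have disjoint sets of live nodes.

Suppose that there are at least $D^2$ of them. Except with probability $e^{-D/8}$, at least $g$ lead to sampled classes. By Lemma 3.2, with overall probability at least $1-2/W$, one of these becomes entirely safe. In that case we add $C$ to the class that the connector leads to; otherwise $C$ remains a class.

Suppose that there are fewer than $D^2$. Call the stars among their labels *special*, and *detach* their live starting nodes from $C$. List $C$ and the classes that they lead to, and *record* every triple of listed classes, with repetitions allowed. By maximality, an active item containing an undetached member of $C$ has a special label or has all its members in listed classes. Make these items inactive and dissolve $C$.

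Treat each detached node $u$ in the same way, using connectors that start at $u$ and disregarding $u$ in the conditions on disjointness and safety. If there are at least $D^2$ connectors, then $u$ joins a sampled class with probability at least $1-2/W$, and otherwise forms a class by itself. If there are fewer, then call the stars among their labels special, record all triples formed from $C$ and the classes that they lead to, and make all items containing $u$ inactive.

The resulting sets are classes. If there were $a$ classes, then the expected number afterwards is at most $a/D+2aD^2/W\le2a/D$, and at most $aD^8$ triples are recorded. Over the whole period, the expected numbers of recorded triples, special stars, and detachments are thus $O(D^8\mu_1)$. In expectation, at most $(2/D)^y\mu_1$ classes remain.

*Period 3: representatives.* A *tuple* $(\lambda,u,v,w)$ consists of the label of an item and three of its members, not necessarily distinct, with no entry void. Its *residue* is the set of pairs (position, entry) for its live entries. One tuple *represents* another if its residue is contained in the residue of the other. This relation persists until the second tuple gets a void entry.

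Fix a recorded triple of classes, and consider the tuples whose members $u,v,w$ lie in these three classes, respectively. Before a step (H), take a maximal family of their residues containing no sunflower with $13g+1$ petals. By the Sunflower Lemma [8], which bounds a family of $d$-element sets with no sunflower of $p$ petals by $d!(p-1)^d$, it has $O(g^4)$ members.

Every other residue contains the kernel of a sunflower with $13g$ petals in the family. There are $O(g^4)$ such kernels. For each, we can select $g$ petals that share no node, because a node occurs in at most four petals. By Lemma 3.2, with probability at least $1-1/D$, every kernel has a petal that becomes safe. Then the $O(g^4)$ corresponding tuples represent all tuples of the triple, and we call them *representatives*. If the attempt fails, we repeat it in the next round.

At time $t_3$, take the classes remaining after Period 2 and the classes of triples for which all attempts failed. For each, add a clique to the shield: the nodes adjacent to the cell of its safe members or, if it has none, its live members. The expected number of these cliques is at most $\mu_1/M$.

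Let $R$ be the number of representatives, so $\mathbb ER=O(g^4D^8\,\mathbb E\mu_1)$. Call the stars among their labels special. A cell is *distinguished* if it contains the label of a representative. From time $t_3$ on, every tuple $(\lambda,u,v,w)$ whose label is not special satisfies one of the following.

(a) Each of $u,v,w$ is in $P$, or is safe and all nodes adjacent to its cell are in $P$.

(b) The tuple has a representative with a safe label, and the cell of this label contains or is adjacent to each of $u,v,w$.

Indeed, the label of a representative is safe, as otherwise it equals $\lambda$. Its entry corresponding to $u$ is either $u$ itself or a safe node in a common class with $u$, and similarly for $v$ and $w$.

*Period 4: stars.* We call two more kinds of stars special. The first are those that are live and linked to a merging node at a step (M); there are at most $\nu\Delta^6\mu$ of them. The second are the other stars that, at time $t_4$, are live, lie in $P$, and have no safe member in their item. No two of these are linked, so there are at most $\pi'$ of them. Let $R'$ be the total number of special stars.

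**Claim 3.4.** *At time $t_4$, every live nonspecial star with an exposed core has a safe member in its item.*

*Proof.* A counterexample $X$ is not in $P$ and has an exposed core. Hence it is ordinary and linked to an ordinary node $w$. Its cores have not grown since $t_1$ and have at most $g$ nodes.

Acting on $G_{t_3}$, step (C) reduces each of these cores to volume at most $g+1$. Step (D) then deletes each of them unless it is the heaviest core adjacent to some triple of nodes $X,u,v$. At most $g^2$ cores remain, so $X$ becomes free.

For any two live members $u,v$ of its item, the tuple $(X,w,u,v)$ satisfies (b) at time $t_3$. Thus some core was adjacent to $w,u,v$ at a time between $t_1$ and $t_3$. This follows from Lemma 2.4(5) if the distinguished cell has grown since $t_1$; otherwise the label of the representative is such a core. As $w$ is ordinary, this core is an $M$-witness. Hence $X$ is $M$-redundant in $G_{t_3}$ and is deleted by (E), a contradiction. □

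*Period 5: large cores.* At time $t_5$, add to the shield the node set of every exposed core that has at least $g$ nodes and has not grown since $t_4$. By Lemma 3.2, the expected number of these cores is at most $mW^{-y}$.

*Period 6: counting adjacencies.* A *pair* consists of a node and an exposed core that are joined by an unspoiled edge at time $t_6$.

**Claim 3.5.** *All but $B$ pairs can be called* home pairs *in such a way that every node is in at most one home pair, and the core of a home pair lies in a distinguished cell. Here $B$ is $O(g^4(R+R'))$ plus the number of detachments.*

*Proof.* Let an unspoiled edge give the pair $(v,K)$, and let $q$ be its core at time $t_1$. Then $q$ has at most one star $X$, and no node of $q$ has been merged. If $X$ is special and $K$ contains $X$ or a member of its item, then there are at most $g^2$ possibilities for the pair, given $X$. We exclude this situation. If $X$ is safe and not special, then no member of its item has been merged, since the edge is unspoiled. There are two cases.

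*Case 1: a covered node $u$ is safe, where $u$ is a node of $q$, or $X$ is safe and $u$ is in its item.* Then $K$ lies in the cell of $u$. As $K$ is exposed, no tuple containing $u$ satisfies (a).

If $v$ is covered, apply (b) to $(\lambda,u,v,v)$, where $\lambda$ is $q$ or $X$, respectively. If the third entry of the representative is $v$, then the representative determines the pair. Otherwise $K$ lies in the cell of the safe members of a class containing $v$. Between detachments of $v$, the classes containing $v$ are nested. Hence this gives one home pair for $v$, and at most one more pair per detachment.

If $v=X$, apply (b) to $(X,u,u',u')$ for every safe member $u'$ of its item. All these members lie in the same distinguished cell. So $X$ is in only one pair of this kind, which is its home pair.

*Case 2: $K$ is $q$, or is formed by the cores of a safe nonspecial star whose item has no safe member.* By Claim 3.4, $K$ has not grown since $t_4$. It therefore has fewer than $g$ nodes at time $t_5$, and (C) reduces it to volume at most $g+1$. Let $w$ be an ordinary node of $K$. Since (D) does not delete $K$, it is the heaviest core of $G_{t_5}$ adjacent to some triple of nodes containing $w$.

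If this triple lies in a special star together with its item, then it is one of at most $g^3R'$ triples. Otherwise its three nodes are adjacent to a distinguished cell at time $t_5$. If the triple contains no star, this follows from (b). If it contains $X$, replace $X$ by a safe member of its item, which exists by Claim 3.4, and use the label $X$. In both situations (a) is impossible because $w\notin P$.

If more than $g$ nodes were adjacent to this cell, then its core would be adjacent to the triple by Lemma 2.4(5). This core is exposed, so it has grown since $t_4$ and is heavier than $K$, a contradiction. Hence there are at most $g^3(R+R')$ possible cores $K$, each in fewer than $g$ pairs. □

*Periods 7 and 8: cleaning.* Acting on $G_{t_6}$, step (C) leaves at most one open edge for each pair. Consider a nonterminal node that is ordinary at time $t_6$, has no spoiled edge, and is only in a home pair. Unless it becomes safe, it is left with volume 1 and deleted.

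The nodes of an exposed core that are not ordinary lie in $P$. If one of them becomes safe, the core ceases to be exposed. Suppose that a core exposed at time $t_6$ is still exposed at time $t_7$, and at least $g$ of its nodes that were in $P$ at time $t_6$ are still live. We add its current node set to the shield; by Lemma 3.2, this adds at most $mW^{-y}$ cliques in expectation.

At time $t_7$, the number of exposed open edges is now at most
$$2(B+\nu\Delta^6\mu)+k+gR.$$
In Period 8, step (C) removes all inner edges of the exposed cores of $G_{t_7}$, except possibly their keys. Each of these cores has an open edge, so $m'$ is at most twice the displayed number.

Adding up the cliques gives the bound on $\mathbb E\pi'$. The bound on $\mathbb Em'$ follows since $g^8=o(D)$ and $g^4=o(\Delta)$. □

### 3.3 Proof of Theorem 3.1

Let $b_i=ND^{-i/2}+2k$. We prove by induction that the expected cover number after phase $i$ is at most $b_i$. This is clear for $i=0$. Fix $i\ge1$ and write $b=b_i$.

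Let $J$ be the largest integer with $i-2^{J+1}+1\ge0$. For $0\le j\le J$, let $I_j$ be the interval of $2^j$ phases starting after phase $i-2^{j+1}+1$, omitting the final step (M) from $I_0$. The intervals $I_J,\dots,I_0$ are consecutive. By induction, the expected cover number at the start of $I_j$ is at most $D^{2^j-1/2}b$.

Start with the empty shield and apply Lemma 3.3 to these intervals in turn. We claim that the expected number of exposed edges at the start of $I_j$ is at most $D^{200\cdot2^j}b$, and that the expected size of the shield stays below $b/D$. For $j=J$, this holds because $N\le D^{i/2}b\le D^{2^{J+1}}b$.

Interval $I_j$ adds at most $8bD^{-200\cdot2^j}$ cliques in expectation. For $j\ge1$, the expected number of exposed edges at its end is at most
$$D^9(D^{2^j}+2)b+2^jD^{140+2^j}b\le D^{100\cdot2^j}b,$$
as required. Since $I_0$ contains no step (M), at its end we have
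$$\mathbb E\pi\le b/D,\qquad \mathbb Em\le D^{10}b. \tag{1}$$

Now trim at $\Delta$. Afterwards $\mathbb E\pi\le2b/D$, and every ordinary nonterminal node is free. A nonisolated node of $\Phi$ is ordinary, or lies in $P$, or is linked to a free node of $P$. Hence $n'\le m+2\Delta^4\pi$, and by Lemma 2.5 the expected number of leftover nodes is at most $b/D$.

The shield, together with the leftover nodes and the terminals as singletons, is a cover. Indeed, every other node either is an entire component of $\Phi$ or is linked only to nodes of $P$. The expected size of this cover is at most $k+3b/D\le b$, completing the induction.

In the last phase, $b\le2k+1$. By (1) and Markov's inequality, with positive probability the shield is empty and $m\le W$. For the empty shield, every node linked to another node is ordinary. □

## 4 Recovering a separator

Fix seeds as in Theorem 3.1. By Lemma 2.4(1), every core and every unbroken node lies in one component of $G\setminus S$. We show that $S$ can be taken apart recursively using objects with very short descriptions.

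### 4.1 Territories and hops

A *gap* at time $t$ is a component of the graph obtained from $G$ by removing all nodes of $G_t$. Gaps only grow, and step (M) does not change them. By Lemma 2.4(4), the nodes adjacent to a gap are pairwise linked.

The *territory* $T(X)$ of a unit $X$ is the union of $X$ and the gaps adjacent to it at the time of its creation. It is connected. The *frontier* of $X$ consists of the at most $W^8$ nodes linked to $X$ at that time. Every neighbor of $T(X)$ lies in a frontier node.

We add a formal unit, the *root*, created at time $r+1$. Its territory consists of all nonterminal vertices. Its children are the nonterminal nodes of $G_r$ linked to another node; by the minimality of $S$, these include all broken nodes of $G_r$. The root counts as broken.

Two nodes are *close* if, in some $G_t$, they share a core of volume at most $\Delta$ or are linked to a common free node. In particular, a unit is close to its frontier nodes.

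An *object* is a vertex or a unit, where single-vertex nodes are identified with vertices. A *hop* leads

- from a vertex to a unit whose territory contains it, or
- from a unit to a child, to a close node, or (except for the root) to its smallest vertex.

Every object has $O(rW^8)$ outgoing hops, so a hop is described by $O(\log\log N)$ bits. By Theorem 2.1 and Lemma 2.6, territories, frontiers, and hops can be computed in space $O(\log N)$.

A *chain* is a sequence of nodes in which consecutive members are close and all internal members are deleted broken units. Deleted nodes are disjoint, so a shortest chain between two nodes has at most $k$ internal members.

**Lemma 4.1.** *Let $A\ne B$ be nodes at some moment. Suppose that they are joined by a path $Q$ in a component $C$ of $G\setminus S$, and that the internal vertices of $Q$ lie in no node. Then $A$ and $B$ are adjacent to a common core lying in $C$, or are joined by a chain.*

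*Proof.* We use induction on the length of $Q$. Once the conclusion holds for the nodes containing the ends of $Q$, it persists while they are distinct nodes: if one of them is merged, or the common core is deleted, then they are close. Thus it suffices to consider the first moment at which the internal vertices of $Q$ lie in no node.

If this is time 0, then $Q$ is a subdivided edge. Otherwise a node $X$ meeting $Q$ has just become safe or been deleted, and $X$ was linked to $A$ and $B$. If $X$ became safe, then its core is as required. If $X$ was deleted as a free node, then $A$ and $B$ are close.

The remaining possibility is that $X$ had a single core $K$, which is adjacent to $A$ and $B$. If $K$ lies in $C$, we are done. If not, then $X$ is broken, and it is a unit because it meets $C$. Apply the induction hypothesis, just before the deletion, to the initial part of $Q$ from $A$ to $X$ and the final part from $X$ to $B$. As $X$ has no core in $C$, we obtain two chains, which we concatenate. □

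**Lemma 4.2.** *When a broken node $Y$ is deleted, it is linked to a broken unit from which it can be reached in at most $k+1$ hops.*

*Proof.* Let $v\in Y\cap S$. By the minimality of $S$, there are paths from $v$ to two terminals that lie, apart from $v$, in distinct components $C_1,C_2$ of $G\setminus S$. Let $X_i$ be the first node other than $Y$ on the $i$th path. Then $X_i$ meets $C_i$ and is linked to $Y$.

By Lemma 2.4(3), $X_1$ and $X_2$ are equal or linked, so one of them is a broken unit. If $Y$ is free, then this unit is close to $Y$.

Otherwise $Y$ has a single core $K$. Choose $i$ such that $K$ does not lie in $C_i$. Since $X_i$ is adjacent to $K$, it is a broken unit, and Lemma 4.1 gives a chain from $X_i$ to $Y$. □

**Lemma 4.3.** *For every $v\in S$ and every $t\le r$, there is a broken node $A$ of $G_t$ such that*

1. *$v$ lies in $A$ or in a gap adjacent to $A$, and*
2. *at most $k(k+1)$ hops lead from $A$ either to $v$ or to a broken unit $Y$ created by time $t$ with $v\in T(Y)$.*

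*Proof.* Start with $A=\{v\}$. If $A$ is merged, replace it by the new unit, whose territory contains $v$. If $A$ is deleted, replace it by the unit given by Lemma 4.2; the gap containing $v$ is now adjacent to this unit. There are at most $k$ deletions of broken nodes. □

### 4.2 Splitting the solution

Let $h=10k^2$. An object is *near* a set of vertices if it can be reached from every vertex of the set in at most $h$ hops.

**Lemma 4.4.** *For every nonempty $S'\subseteq S$, one of the following holds.*

1. *Some vertex of $S'$ is near $S'$.*
2. *There are at most $k$ units other than the root, all near $S'$, such that the union $\Omega$ of their territories contains some but not all vertices of $S'$. Moreover, every vertex of $N(\Omega)$ lies in $S\setminus S'$ or in an unbroken frontier node of one of these units.*

*Proof.* Among the broken units created by time $t$, discard each one whose territory is contained in that of a later one. Let $\mathcal U_t$ be the remaining family. Its members are disjoint, so $|\mathcal U_t|\le k$. The territory of every broken unit created by time $t$ is contained in that of a member.

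Suppose that distinct $X,Y\in\mathcal U_t$ have intersecting territories, and that $Y$ was not created before $X$. When $Y$ is created, $X$ has not been merged, or it would be discarded. Nor has it been deleted: in that case $T(X)$ lies in a single gap, and so $T(X)\subseteq T(Y)$. Thus $X$ is in the frontier of $Y$, and the two units are close.

Call the components of the intersection graph of these territories *clusters*. The members of a cluster are within $k-1$ hops of each other.

Let $\Omega$ be the union of the territories in a cluster, for $t\le r$. A vertex $z\in N(\Omega)$ lies in a frontier node $X'$ of a member, and is adjacent to a subdivision vertex in $\Omega$. If $X'$ were a broken unit, then $T(X')$ would contain both $z$ and this subdivision vertex, implying $z\in\Omega$. Hence $X'$ is unbroken, or $X'=\{z\}\subseteq S$.

Choose $t$ minimum such that the territories of some cluster $\mathcal C$ of $\mathcal U_t$ cover $S'$. Such a $t$ exists because of the root. Every member of $\mathcal C$ is within $k$ hops of every vertex of $S'$. Fix $v\in S'$ and $X\in\mathcal C$ with $v\in T(X)$.

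We claim that at most $2+k(k+1)$ hops lead from $X$ either to $v$ or to a broken unit $Y$ created before time $t$ with $v\in T(Y)$. If $X$ was created before time $t$, take $Y=X$. Otherwise apply Lemma 4.3 at time $t-1$. The resulting node $A$ is a child of $X$, a frontier node of $X$, or a child of a frontier node. This proves the claim.

If we reach $v$, then statement 1 holds. Otherwise two more hops lead from $Y$, through its smallest vertex, to a member of $\mathcal U_{t-1}$ whose territory contains $T(Y)$. The cluster of this member covers $v$ but, by the choice of $t$, not all of $S'$. Its members and their frontier nodes are within $k^2+3k+5\le h$ hops of every vertex of $S'$. If one of these frontier nodes is a vertex of $S'$, then statement 1 holds. Otherwise statement 2 holds. □

### 4.3 Proof of Theorem 1.1

Consider partial colorings of $V(G)$ with colors $0,\dots,k$, in which the terminals have their given colors and only original nonterminal vertices may have color 0. A coloring is *proper* if no edge joins two different nonzero colors. We are looking for a proper coloring of all vertices with at most $k$ zeros.

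The procedure $\mathrm{Solve}(\varphi,U,j)$ receives a partial coloring $\varphi$ and a set $U$ of uncolored vertices such that $N(U)$ is colored. It tries to extend $\varphi$ to $U$ with at most $j$ further zeros.

The procedure fails if $\varphi$ is not proper. It succeeds if every component of $G[U]$ is adjacent to at most one nonzero color. Otherwise, if $j>0$, it tries the following two kinds of branches.

1. Choose an original vertex $u\in U$, give it color 0, and recurse on $U\setminus\{u\}$ with budget $j-1$.
2. Choose at most $k$ units, and let $\Omega$ be the union of their territories. Assign nonzero colors to some of their frontier nodes, so that these nodes cover $N(\Omega)\cap U$. Give each vertex of $N(\Omega)\cap U$ the color of the first such node containing it. Choose $j_1,j_2<j$ with $j_1+j_2\le j$. Recurse on $U\cap\Omega$ with budget $j_1$ and on $U\setminus(\Omega\cup N(\Omega))$ with budget $j_2$; both calls must succeed.

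We allow a branch only if all objects chosen on the current recursion path, including the new ones, are within $h$ hops of some single vertex. The algorithm tries every sequence of seeds, and calls Solve on the set of nonterminal vertices with budget $k$.

A successful call clearly gives a proper extension, whatever the seeds are. Conversely, take the seeds of Theorem 3.1 and a proper coloring $\chi$ of $V(G)$ whose zero set is $S$. Unbroken nodes are monochromatic under $\chi$. If $\varphi$ agrees with $\chi$ and $j=|S\cap U|>0$, then Lemma 4.4, applied to $S'=S\cap U$, gives a branch that preserves these conditions with smaller budgets. The sets $S'$ on a recursion path are nested, so the branch is allowed. When $j=0$, the call succeeds immediately.

It remains to bound the space. The recursion has depth at most $k$. The at most $k^2$ objects on a recursion path are stored as one vertex and a sequence of hops for each object. Together with the colors and budgets, this takes
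$$O(\log N+k^2h\log\log N+k^2W^8\log(k+1))=O(\log N)$$
bits.

To advance the loop of the deepest call, we enumerate all such descriptions that keep the earlier choices, and select the lexicographically next list of objects. The stored vertex may change, but the earlier objects do not. The current color of a vertex, and whether it is in $U$, are computed by going through the choices in order. Thus all tests need $O(\log N)$ additional bits, which are not kept during recursive calls.

To output the solution, we run the successful branches again and print their zeros. □

## 5 Applications

**Corollary 5.1.** *In space $O(\log n)+k^{O(1)}$, one can find an $s-t$ separator of size at most $k$ if there is one, decide whether there are $k$ internally disjoint $s-t$ paths, and decide whether a graph is $k$-vertex-connected.*

*Proof.* The first problem is TERMINAL SEPARATION with two terminals. The second follows by Menger's theorem, treating an edge $st$ separately. For the third, check that there are more than $k$ vertices and test every nonadjacent pair. □

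**Corollary 5.2.** VERTEX MULTICUT *with $p$ pairs and solution size $k$ can be solved in space $O(\log n)+(k+p)^{O(1)}$.* VERTEX MULTIWAY CUT *with any number of terminals can be solved in space $O(\log n)+k^{O(1)}$.*

*Proof.* For VERTEX MULTICUT, try all colorings of the terminals in which the two members of every pair get different colors.

For VERTEX MULTIWAY CUT, we first reduce the number of terminals by a standard argument. Call a nonterminal vertex $v$ *forced* if there are $k+2$ paths from $v$ to distinct terminals that share only $v$. This can be tested by Corollary 5.1 after adding a vertex adjacent to all terminals. A forced vertex belongs to every solution of size at most $k$. We remove the forced vertices and decrease the budget, rejecting if there are more than $k$ of them.

Every vertex of a remaining solution is adjacent to at most $k+1$ of the resulting components that contain terminals. Hence, in a yes-instance, at most $k(k+1)$ terminals now share a component with another terminal. We reject if there are more. Otherwise we give these terminals distinct colors and apply Theorem 1.1 to their components, with parameter $k(k+1)$ and with the remaining budget in the first call of Solve. A constant number of algorithms with this space bound can be composed within the same bound. □

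## 6 Conclusions

We have shown that vertex separators of size up to $(\log n)^\varepsilon$ can be found within the same asymptotic space as is needed for connectivity. We made no attempt to optimize the constants; the exponent of $k$ given by our proof is about $10^6$. Several questions remain open.

- Can the space bound be improved to $O(\log n+k)$, or even to $O(\log n+\log^2k)$?
- Our algorithm decides whether $k$ disjoint $s-t$ paths exist, but does not construct them. Can the paths be output in the same space?
- Is ODD CYCLE TRANSVERSAL in para-L? Is VERTEX MULTICUT in para-L when parameterized by $k$ alone?
- Is the directed $s-t$ separator problem in para-NL?
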